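\documentclass[twoside]{article}

\usepackage[margin=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\vnten}{\overline\otimes}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Representing multipliers of locally compact quantum groups\\ without complete boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Daws, which builds on work of Junge, Neufang and Ruan, represents each completely
bounded left multiplier of $L^1(\hat\G)$ by an element of $C^b(\G)$. We show that when $\G$ is of
Kac type, every bounded left multiplier is represented in this way, by an element whose norm is at
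most that of the multiplier. This optimal bound comes from a sharpening of the non-commutative
little Grothendieck inequality. For general $\G$, boundedness on rows is enough, but boundedness is
not: we construct a discrete quantum group for which a two-sided multiplier has an unbounded symbol,
answering a question of Daws and of Wang. Finally, we twist the regular representation by the
scaling group, using $\tau_{is}$ with $0\leq s\leq 1/2$. The twisted representation extends to the
two-sided multipliers of every quantum group if and only if $s=1/4$. For left multipliers, no value
of $s$ works.

(2020) Subject classification: 43A22, 46L67 (Primary); 43A30, 46L07, 46L08 (Secondary).
\end{abstract}

\section{Introduction}

The spectrum of the Fourier algebra $A(G)$ of a locally compact group is $G$ itself. Consequently,
any bounded map $L_*:A(G)\rightarrow A(G)$ with $L_*(ab)=L_*(a)b$ is multiplication by some
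$f\in C^b(G)$, and $\|f\|_\infty\leq\|L_*\|$. Operator space theory plays no part in this.

For a locally compact quantum group $\G$, the place of $A(G)$ is taken by the convolution algebra
$L^1(\hat\G)$, which the regular representation $\hat\lambda$ embeds into $C_0(\G)$. A left
multiplier $L_*$ of $L^1(\hat\G)$ is \emph{represented} by $a\in C^b(\G)$ when
\[ \hat\lambda(L_*(\omega)) = a\hat\lambda(\omega) \qquad (\omega\in L^1(\hat\G)). \]
There are now no points at which to evaluate, and the known general results assume that $L_*$ is
\emph{completely} bounded. Under this assumption, Junge, Neufang and Ruan \cite{jnr} found
$a\in L^\infty(\G)$. Daws \cite[Theorem~4.2 and Proposition~5.3]{daws} then showed that $L_*$ comes
from an invariant pair of adjointable maps, as in Gilbert's theorem, and that $a\in C^b(\G)$.
An invariant pair always gives a completely bounded map, so the first conclusion cannot be extended.
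This paper is about the second.

Daws asks in \cite[Section~2.1]{daws} whether the representation extends to all two-sided
multipliers. The closest result we know of is due to Simeng Wang \cite[Proposition~2.7]{wang}, who
raises the same problem, and treats two-sided multipliers when $\hat\G$ is compact. There the symbol
$a$ is a family of matrices, and Wang shows that it becomes bounded after conjugation by a fourth
root of Woronowicz's modular matrices. In particular, it is bounded in the Kac case.

We first show that if $\G$ is any locally compact quantum group of Kac type, then every bounded left
multiplier is represented, with $\|a\|\leq\|L_*\|$ (Theorem~\ref{thm:kac}). So the classical
statement holds in full, with the same constant. The tool is an inequality for bounded maps on von
Neumann algebras (Theorem~\ref{thm:groth}) which strengthens the little Grothendieck inequality of
Pisier and Haagerup. For arbitrary $\G$, we can weaken complete boundedness to boundedness on rows
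(Theorem~\ref{thm:row}). These results cannot be reduced to the two-sided case, as even a completely
bounded left multiplier need not be part of a two-sided one (Proposition~\ref{prop:onesided}).

Outside the Kac case, $\hat\lambda$ is one end of a family of contractive homomorphisms
$\hat\lambda_s=\tau_{is}\hat\lambda$, for $0\leq s\leq1/2$, and any of these might be used to
represent multipliers. A short argument, extending Wang's estimate to all $\G$, shows that
$\hat\lambda_{1/4}$ represents every two-sided multiplier (Theorem~\ref{thm:quarter}). In the last
section we show that this is the whole range. We construct one discrete quantum group with a
two-sided multiplier which is not represented for any $s\neq1/4$, and a left multiplier which is not
represented for any $s$ at all (Theorem~\ref{thm:counter}). The case $s=0$ answers the question of
Daws and Wang in the negative.

Our notation is that of \cite{daws}. Inner-products are linear in the second variable,
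$\omega_{\xi,\eta}$ is the functional $x\mapsto(\xi|x\eta)$, and $\theta_{\xi,\eta}$ is the operator
$\phi\mapsto\xi(\eta|\phi)$.

\section{Quantum groups and their multipliers}

We take the following facts from \cite{kv,kvvn}; see also \cite[Section~2]{daws}. The von Neumann
algebras $L^\infty(\G)$ and $L^\infty(\hat\G)$ both act standardly on $L^2(\G)$, and
$C^b(\G)=M(C_0(\G))$. The multiplicative unitary $W$ belongs to
$M(C_0(\G)\otimes\mc B_0(L^2(\G)))$. Flipping the legs of $W^*$ gives $\hat W$, which satisfies
$(\hat\Delta\otimes\iota)(\hat W)=\hat W_{13}\hat W_{23}$. The map
\[ \hat\lambda:L^1(\hat\G)\rightarrow C_0(\G);\qquad
\omega\mapsto(\omega\otimes\iota)(\hat W)=(\iota\otimes\omega)(W^*) \]
is an injective contractive homomorphism with dense range. If $z\in L^\infty(\hat\G)$ and
$\hat\Delta(z)=z\otimes1$, then $z$ is a scalar.

The antipode is $S=\kappa\tau_{-i/2}$, where $\kappa$ is the unitary antipode and $(\tau_t)$ is the
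scaling group. We have $\kappa\hat\lambda=\hat\lambda\hat\kappa_*$ and
$\tau_t(\hat\lambda(\omega))=\hat\lambda(\omega\circ\hat\tau_{-t})$. We say that $\G$ is \emph{of Kac
type} if $(\tau_t)$, or equivalently $(\hat\tau_t)$, is trivial. All Kac algebras have this property.

\subsection{Twisting the regular representation}

For $\omega\in L^1(\hat\G)$, let $\omega^*(x)=\overline{\omega(x^*)}$, and set
$\omega^\natural=\hat\kappa_*(\omega^*)$. Then $\natural$ is an isometric involution which makes
$L^1(\hat\G)$ a Banach $*$-algebra. By \cite[Proposition~8.3]{kv} we have
$S(\hat\lambda(\omega^*)^*)=\hat\lambda(\omega)$. That is, $\hat\lambda(\omega)\in D(\tau_{i/2})$ and
\begin{equation}\label{eq:half}
\tau_{i/2}(\hat\lambda(\omega)) = \kappa(\hat\lambda(\omega^*))^* = \hat\lambda(\omega^\natural)^*.
\end{equation}
So for $0\leq s\leq1/2$ we have a homomorphism
$\hat\lambda_s=\tau_{is}\hat\lambda:L^1(\hat\G)\rightarrow C_0(\G)$, which is contractive by the three
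lines theorem. From \eqref{eq:half} we get
$\hat\lambda_s(\omega)^*=\hat\lambda_{1/2-s}(\omega^\natural)$. In particular $\hat\lambda_{1/4}$ is a
$*$-homomorphism; it is the twisted Fourier transform used in \cite{sv,viselter}. Each
$\hat\lambda_s$ has dense range, because
\[ \hat\lambda_s\Big(\frac n{\sqrt\pi}\int e^{-n^2(t+is)^2}\,\omega\circ\hat\tau_{-t}\,dt\Big)
=\frac n{\sqrt\pi}\int e^{-n^2t^2}\tau_t(\hat\lambda(\omega))\,dt\longrightarrow\hat\lambda(\omega)
\qquad(n\rightarrow\infty). \]

A \emph{left multiplier} is a bounded linear map $L_*$ on $L^1(\hat\G)$ with
$L_*(\omega\sigma)=L_*(\omega)\sigma$. We always write $L$ for its adjoint, a normal map on
$L^\infty(\hat\G)$. Right multipliers are defined symmetrically. A \emph{two-sided multiplier} is a
pair $(L_*,R_*)$, of a left and a right multiplier, with $\omega L_*(\sigma)=R_*(\omega)\sigma$.
For $\mu\in L^1(\hat\G)$, let $L_\mu$ and $R_\mu$ be left and right multiplication by $\mu$ on
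$L^1(\hat\G)$. Their adjoints are $(\mu\otimes\iota)\hat\Delta$ and $(\iota\otimes\mu)\hat\Delta$.

\begin{definition}
Let $0\leq s\leq1/2$. A left multiplier $L_*$ is \emph{$s$-represented} by $a\in C^b(\G)$ if
$\hat\lambda_s(L_*(\omega))=a\hat\lambda_s(\omega)$ for all $\omega$. For a right multiplier we ask
that $\hat\lambda_s(R_*(\omega))=\hat\lambda_s(\omega)a$, and for a two-sided multiplier we ask for both.
\end{definition}

The element $a$ is unique, and ``$0$-represented'' means represented. A completely bounded left
multiplier is $s$-represented for every $s$, as by \cite[Theorem~5.9]{daws} the element which
represents it lies in the strict domain of $\tau_{i/2}$.

\subsection{When the dual is compact}\label{sec:compact}

In our examples $\G$ is discrete, so that $\hat\G$ is compact, with Haar state $h$. For this theory
see \cite{nt}. Given a finite-dimensional unitary corepresentation
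$U\in L^\infty(\hat\G)\otimes\mc B(H_U)$, write $u_{\xi,\eta}=(\iota\otimes\omega_{\xi,\eta})(U)$.
There is a canonical positive invertible operator $Q$ on each $H_U$. These operators commute with
intertwiners and respect tensor products, and $\dim_qU=\Tr Q=\Tr Q^{-1}$. If $U$ is irreducible, then
in an orthonormal basis in which $Q$ is diagonal, with entries $q_j$,
\begin{equation}\label{eq:schur}
h(u_{jk}u_{j'k'}^*)=\frac{\delta_{jj'}\delta_{kk'}\,q_k}{\dim_qU},\qquad
h(u_{jk}^*u_{j'k'})=\frac{\delta_{jj'}\delta_{kk'}\,q_j^{-1}}{\dim_qU}.
\end{equation}
The modular group of $h$ multiplies $u_{jk}$ by $(q_jq_k)^{it}$, while $\hat\tau_t$ multiplies it by
$(q_j/q_k)^{it}$. The algebra $C^b(\G)=L^\infty(\G)$ is the bounded product of the algebras
$\mc B(H_U)$, over the classes of irreducible $U$, and
\begin{equation}\label{eq:symbol}
\hat\lambda_s(\omega)=\big(Q^s\,(\omega\otimes\iota)(U)\,Q^{-s}\big)_U.
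\end{equation}

A sequence $(\hat\G_r)$ of compact quantum groups has a product $\hat\G$, see \cite{shwang}. Here
$L^\infty(\hat\G)$ is the infinite tensor product with respect to the Haar states. Slicing by all the
Haar states but one gives a normal conditional expectation $\mc E_r$ onto $L^\infty(\hat\G_r)$, with
$(\mc E_r\otimes\iota)\hat\Delta=\hat\Delta\mc E_r=(\iota\otimes\mc E_r)\hat\Delta$. We regard
$L^1(\hat\G_r)$ as a subalgebra of $L^1(\hat\G)$ by the isometry $\mu\mapsto\mu\circ\mc E_r$. This
changes neither the norms, nor the completely bounded norms, of $L_\mu$ and $R_\mu$. The family
\eqref{eq:symbol} is just extended by zero. In particular, if $\mu\in L^1(\hat\G_r)$ and $\mu(1)=0$,
then $\mu\omega=\omega\mu=0$ for all $\omega\in L^1(\hat\G_{r'})$ with $r'\neq r$.

\section{A Grothendieck inequality}

The little Grothendieck inequality, due to Pisier and, with the best constant, to Haagerup, says that
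for a bounded map $T$ from a C$^*$-algebra to a Hilbert space there are states $\varphi,\psi$ with
$\|T(x)\|^2\leq\|T\|^2(\varphi(xx^*)+\psi(x^*x))$; see \cite{haagt} and \cite[Section~8]{pisier}. We
show that when $T$ takes values in operators, a second term can be added on the left at no cost. As
in Haagerup's proof, we expand to second order about a point where a norm is attained. Variational
principles have been used to supply such points by Peralta and Rodr\'iguez Palacios \cite{prp}.

We need two known facts. The first is the Borwein--Preiss principle \cite{bp}, in the form given in
\cite[Chapter~1, Theorem~4.2]{clsw}. Let $F$ be a continuous real function on a Hilbert space which is
bounded below, let $F(p_0)<\inf F+\epsilon$, and let $\delta>0$. Then there are points $p$ and $p_1$,
with $\|p-p_0\|<2\delta$, such that $F+\epsilon\delta^{-2}\|\cdot-p_1\|^2$ attains its minimum at $p$.

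The second is that, for operators with $\|v\|\leq1$ and $\|b\|<1$, the M\"obius transform
\[ \Phi_b(v)=b+(1-bb^*)^{1/2}\,v\,(1+b^*v)^{-1}(1-b^*b)^{1/2} \]
is a contraction. To see this, take a vector $\alpha$ and put
$\beta=(1+b^*v)^{-1}(1-b^*b)^{1/2}\alpha$. Then
\[ \begin{pmatrix} b & (1-bb^*)^{1/2}\\ (1-b^*b)^{1/2} & -b^*\end{pmatrix}
\begin{pmatrix}\alpha\\ v\beta\end{pmatrix}=\begin{pmatrix}\Phi_b(v)\alpha\\ \beta\end{pmatrix}. \]
The matrix is unitary, so
$\|\Phi_b(v)\alpha\|^2=\|\alpha\|^2+\|v\beta\|^2-\|\beta\|^2\leq\|\alpha\|^2$.

\begin{theorem}\label{thm:groth}
Let $M$ be a von Neumann algebra, let $H$ and $K$ be non-zero Hilbert spaces, let
$T:M\rightarrow\mc B(H,K)$ be a bounded normal linear map, and let $c>\|T\|$. There are unit vectors
$\xi\in H$ and $\eta\in K$, and normal states $\varphi$ and $\psi$ on $M$, such that
\[ \|T(x)\xi\|^2+\|T(x)^*\eta\|^2\leq c^2\big(\varphi(xx^*)+\psi(x^*x)\big)\qquad(x\in M). \]
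\end{theorem}
\begin{proof}
We may suppose that $\|T\|=1$. For $(\xi,\eta)\in H\oplus K$, let $\rho_{\xi,\eta}\in M_*$ be
$x\mapsto(\eta|T(x)\xi)$, and set
\[ F(\xi,\eta)=\|\xi\|^2+\|\eta\|^2-2\|\rho_{\xi,\eta}\|. \]
Then $F$ is continuous and non-negative. Given $0<\delta<1/4$, there is a pair of unit vectors at
which $F<\delta^3$. So there are $p=(\xi,\eta)$ and $p_1$ such that $F+\delta\|\cdot-p_1\|^2$ attains
its minimum at $p$, and such that $\|\xi\|$ and $\|\eta\|$ are within $2\delta$ of $1$.

Let $\rho=\rho_{\xi,\eta}$, and choose a contraction $v\in M$ with $\rho(v)=\|\rho\|$. The normal
functionals $\varphi_0=\rho(\,\cdot\,v)$ and $\psi_0=\rho(v\,\cdot\,)$ have norm at most $\|\rho\|$,
and take this value at $1$. Hence they are positive, of norm at most $(1+2\delta)^2$.

Fix $x\in M$, and write
\[ y=T(x),\qquad A=\|y\xi\|^2+\|y^*\eta\|^2,\qquad B=\varphi_0(xx^*)+\psi_0(x^*x). \]
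For small $z\in\mathbb C$, let $p_z=(\xi_z,\eta_z)=(\xi+\overline zy^*\eta,\ \eta+zy\xi)$, and consider
the contraction
\[ v_z=\Phi_{zx}(v)=v+zx-\overline z\,vx^*v-\tfrac12|z|^2(xx^*v+vx^*x)+\overline z^2\,vx^*vx^*v+O(|z|^3). \]
We have
\[ (\eta_z|T(v_z)\xi_z)=\rho(v_z)+\overline z\,(y\xi|T(v_z)\xi)+\overline z\,(\eta|T(v_z)y^*\eta)
+\overline z^2\,(y\xi|T(v_z)y^*\eta). \]
Take means over the circle $|z|=r$. Up to $O(r^3)$, the four terms give $\|\rho\|-r^2B/2$,
$r^2\|y\xi\|^2$, $r^2\|y^*\eta\|^2$ and $0$. The means of $\|p_z\|^2$ and $\|p_z-p_1\|^2$ are
$\|p\|^2+r^2A$ and $\|p-p_1\|^2+r^2A$. By minimality, and as $\|v_z\|\leq1$,
\[ F(p)+\delta\|p-p_1\|^2\leq\|p_z\|^2-2\operatorname{Re}(\eta_z|T(v_z)\xi_z)+\delta\|p_z-p_1\|^2. \]
On taking means, this becomes $0\leq r^2(A+B-2A+\delta A)+O(r^3)$, and so $(1-\delta)A\leq B$.

This holds for every $x$. Normalising $\xi,\eta,\varphi_0$ and $\psi_0$ gives the required inequality
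with $(1+2\delta)^2(1-2\delta)^{-2}(1-\delta)^{-1}$ in place of $c^2$, and we take $\delta$ small.
\end{proof}

It will matter that $\xi$ and $\eta$ are vectors in $H$ and $K$, rather than in some ultrapower, as we
shall sum the inequality over series which converge only strongly.

\section{Left multipliers}

Fix an orthonormal basis $(e_j)$ of $L^2(\G)$. For $\xi,\eta\in L^2(\G)$ let
$u_{\xi,\eta}=(\iota\otimes\omega_{\xi,\eta})(\hat W)\in L^\infty(\hat\G)$, so that
$\omega(u_{\xi,\eta})=(\xi|\hat\lambda(\omega)\eta)$. As $\hat W$ is unitary,
\begin{equation}\label{eq:row}
\sum_j u_{\xi,e_j}u_{\xi,e_j}^*=\|\xi\|^2\,1=\sum_j u_{e_j,\xi}^*u_{e_j,\xi},
\end{equation}
with strong convergence. If $\G$ is of Kac type then $\hat\kappa$ is the antipode, so
$\hat\kappa(u_{\xi,\eta})=u_{\eta,\xi}^*$. Applying $\hat\kappa$ to the second sum then gives
\begin{equation}\label{eq:col}
\sum_j u_{\xi,e_j}^*u_{\xi,e_j}=\|\xi\|^2\,1 .
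\end{equation}

For completely bounded $L$, one can find $a$ by showing that $(L\otimes\iota)(\hat W)\hat W^*$ has a
trivial first leg; compare \cite{dawscp}. We run this argument one row at a time.

\begin{proposition}\label{prop:exist}
Let $L_*$ be a left multiplier of $L^1(\hat\G)$. Suppose that for some $C$ and every $\xi\in L^2(\G)$,
the finite partial sums of $\sum_jL(u_{\xi,e_j})L(u_{\xi,e_j})^*$ have norm at most $C^2\|\xi\|^2$.
Then there is $a\in L^\infty(\G)$, with $\|a\|\leq C$, such that
$\hat\lambda(L_*(\omega))=a\hat\lambda(\omega)$ for all $\omega$. Equivalently,
$L(u_{\xi,\eta})=u_{a^*\xi,\eta}$ for all $\xi,\eta$.
\end{proposition}
\begin{proof}
Fix $\xi$, and a unit vector $\zeta$. By hypothesis,
$Y=\sum_jL(u_{\xi,e_j})\otimes\theta_{\zeta,e_j}$ converges $\sigma$-weakly in
$L^\infty(\hat\G)\vnten\mc B(L^2(\G))$, and $\|Y\|\leq C\|\xi\|$. Evaluating at each $e_j$ shows that
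\[ (\omega\otimes\iota)(Y)=\theta_{\zeta,\xi}\,\hat\lambda(L_*(\omega))\qquad(\omega\in L^1(\hat\G)). \]
As $\hat\lambda(L_*(\omega\sigma))=\hat\lambda(L_*(\omega))\hat\lambda(\sigma)$, it follows that
$(\hat\Delta\otimes\iota)(Y)=Y_{13}\hat W_{23}$. So $Z=Y\hat W^*$ satisfies
$(\hat\Delta\otimes\iota)(Z)=Z_{13}$. Every slice of $Z$ on the second leg is therefore a scalar, and
so $Z=1\otimes b$ with $\|b\|\leq C\|\xi\|$. Thus $Y=(1\otimes b)\hat W$, and $\xi'=b^*\zeta$ satisfies
\[ (\xi|\hat\lambda(L_*(\omega))\eta)=(\xi'|\hat\lambda(\omega)\eta)
\qquad(\omega\in L^1(\hat\G),\ \eta\in L^2(\G)). \]
As $C_0(\G)$ acts non-degenerately, this equation determines $\xi'$. Hence $\xi\mapsto\xi'$ is linear,
of norm at most $C$, and we let $a$ be its adjoint. Finally $aC_0(\G)\subseteq C_0(\G)$, and so using
an approximate identity we see that $a\in L^\infty(\G)$.
\end{proof}

We still need that $C_0(\G)a\subseteq C_0(\G)$. For this we use Hilbert C$^*$-modules, in the
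coordinate form of \cite[Section~5.2]{daws}. Call a family $(x_j)$ in $C^b(\G)$ a \emph{strict row} if
$\sum_jx_jx_j^*$ converges strictly. Equivalently, $c\mapsto\sum_jx_j^*c\otimes e_j$ is an adjointable
map $C_0(\G)\rightarrow C_0(\G)\otimes L^2(\G)$. The strict rows form a vector space. If $(x_j)$ and
$(y_j)$ correspond to adjointable maps $\alpha$ and $\beta$, then $\sum_jx_jy_j^*$ converges strictly to
$\alpha^*\beta\in C^b(\G)$.

\begin{lemma}\label{lem:strict}
Let $\xi\in L^2(\G)$ and $A\in\mc B(L^2(\G))$. Then $(\hat\lambda(\omega_{\xi,Ae_j}))$ is a strict row.
If $\G$ is of Kac type, then so is $(\hat\lambda(\omega_{Ae_j,\xi}))$.
\end{lemma}
\begin{proof}
View $W$ as an adjointable operator on $C_0(\G)\otimes L^2(\G)$. The elements
$\hat\lambda(\omega_{\xi,Ae_j})^*=(\iota\otimes\omega_{Ae_j,\xi})(W)$ are then the coordinates of the
adjointable map $c\mapsto(1\otimes A^*)W(c\otimes\xi)$. In the Kac case, \eqref{eq:half} gives
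$\hat\lambda(\omega_{Ae_j,\xi})=\kappa(\hat\lambda(\omega_{\xi,Ae_j}))^*$. The map $x\mapsto\kappa(x)^*$
is a conjugate-linear $*$-automorphism of $C_0(\G)$, and so preserves strict rows.
\end{proof}

\begin{proposition}\label{prop:cts}
Let $L_*$ be a left multiplier, and let $a\in L^\infty(\G)$ satisfy
$\hat\lambda(L_*(\omega))=a\hat\lambda(\omega)$ for all $\omega$. Suppose that there are a unit vector
$\zeta$, and normal positive functionals $\varphi$ and $\psi$, with
\[ \|L(x)^*\zeta\|^2\leq\varphi(xx^*)+\psi(x^*x)\qquad(x\in L^\infty(\hat\G)). \]
If $\psi=0$, or if $\G$ is of Kac type, then $a\in C^b(\G)$.
\end{proposition}
\begin{proof}
Write $\varphi=\omega_{\xi_1,\xi_1}$ and $\psi=\omega_{\xi_2,\xi_2}$, and let
$\omega_j=L_*(\omega_{\zeta,e_j})$. The hypothesis says that
$\sum_j|\omega_j(x)|^2\leq\|x^*\xi_1\|^2+\|x\xi_2\|^2$. So there is a linear contraction
\[ D:\overline{L^2(\G)}\oplus L^2(\G)\rightarrow L^2(\G)\quad\text{with}\quad
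D\big(\overline{x^*\xi_1},\,x\xi_2\big)=\sum_j\omega_j(x)e_j. \]
Write $D^*e_j=(\overline{\eta_j},\eta_j')$. There are contractions $A_1,A_2$ on $L^2(\G)$ with
$A_1e_j=\eta_j$ and $A_2e_j=\eta'_j$, and
\[ \omega_j(x)=(x^*\xi_1|\eta_j)+(\eta_j'|x\xi_2),\quad\text{that is,}\quad
\omega_j=\omega_{\xi_1,A_1e_j}+\omega_{A_2e_j,\xi_2}. \]
Let $v_j=\hat\lambda(\omega_{\zeta,e_j})$, so that $av_j=\hat\lambda(\omega_j)$. Under either
assumption, Lemma~\ref{lem:strict} shows that $(v_j)$ and $(av_j)$ are strict rows. Hence
$\sum_jav_jv_j^*$ converges strictly to a member of $C^b(\G)$. As $W^*W=1$, we have
$\sum_jv_jv_j^*=1$, and so the same series converges strongly to $a$.
\end{proof}

\begin{theorem}\label{thm:kac}
Let $\G$ be a locally compact quantum group of Kac type. Every left multiplier $L_*$ of $L^1(\hat\G)$
is represented by a unique $a\in C^b(\G)$, and $\|a\|\leq\|L_*\|$. The same is true of right multipliers.
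\end{theorem}
\begin{proof}
Let $c>\|L\|$. Given a unit vector $\zeta$, apply Theorem~\ref{thm:groth} to the map
$x\mapsto(\zeta|L(x)\,\cdot\,)\in\mc B(L^2(\G),\mathbb C)$. This gives normal states, depending on
$\zeta$, with
\[ \|L(x)^*\zeta\|^2\leq c^2\big(\varphi(xx^*)+\psi(x^*x)\big)\qquad(x\in L^\infty(\hat\G)). \]
By \eqref{eq:row} and \eqref{eq:col}, we get $\sum_j\|L(u_{\xi,e_j})^*\zeta\|^2\leq2c^2\|\xi\|^2$. As
$\zeta$ was arbitrary, Proposition~\ref{prop:exist} provides $a\in L^\infty(\G)$, and
Proposition~\ref{prop:cts} shows that $a\in C^b(\G)$.

Now apply Theorem~\ref{thm:groth} to $L$ itself, giving unit vectors $\xi_0,\eta_0$ and two new states.
For $x=u_{\xi,e_j}$ we have $L(x)=u_{a^*\xi,e_j}$. Sum the inequality over $j$, using \eqref{eq:row}
and \eqref{eq:col} on both sides, to get
\[ 2\|a^*\xi\|^2=\sum_j\big(\|u_{a^*\xi,e_j}\xi_0\|^2+\|u_{a^*\xi,e_j}^*\eta_0\|^2\big)\leq2c^2\|\xi\|^2. \]
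Thus $\|a\|\leq c$, and so $\|a\|\leq\|L_*\|$.

If $R_*$ is a right multiplier, then $\hat\kappa_*R_*\hat\kappa_*$ is a left multiplier of the same
norm. If it is represented by $a$, then $R_*$ is represented by $\kappa(a)$.
\end{proof}

The identity multiplier shows that the constant cannot be improved.

For general $\G$, say that $L$ is \emph{row bounded}, with constant $C$, if
$\|\sum_kL(x_k)L(x_k)^*\|\leq C^2\|\sum_kx_kx_k^*\|$ for all finite families $(x_k)$. Completely
bounded maps have this property with $C=\|L\|_{cb}$, and $2$-positive maps have it with $C=\|L\|$, by
the Schwarz inequality. It is strictly weaker than complete boundedness, even for multipliers. On the
free group with generators $g_1,g_2,\dots$, a bounded function $f$ supported on words of length two
satisfies $\|L(x)\|\leq3\|f\|_\infty\|x\|_2$ by \cite{haagfree}, so $L$ is row bounded. However,
$(f(g_j^{-1}g_k))_{j,k}$ need not be a Schur multiplier.

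\begin{theorem}\label{thm:row}
Let $\G$ be any locally compact quantum group, and let $L_*$ be a left multiplier of $L^1(\hat\G)$
such that $L$ is row bounded with constant $C$. Then $L_*$ is represented by some $a\in C^b(\G)$ with
$\|a\|\leq C$.
\end{theorem}
\begin{proof}
By \eqref{eq:row} and Proposition~\ref{prop:exist}, we obtain $a\in L^\infty(\G)$ with $\|a\|\leq C$.
Fix a unit vector $\zeta$. On the state space of $L^\infty(\hat\G)$, the functions
$\varphi\mapsto\sum_k\big(C^2\varphi(x_kx_k^*)-\|L(x_k)^*\zeta\|^2\big)$ form a convex cone of
continuous affine functions, each with a non-negative maximum. By the Hahn--Banach theorem, one state
$\varphi$ satisfies $\|L(x)^*\zeta\|^2\leq C^2\varphi(xx^*)$ for all $x$.

By \cite[Chapter~III, Theorem~3.8]{tak}, there is a net of projections $p_i$, increasing to $1$, on
which the singular part of $\varphi$ vanishes. Apply the inequality to $p_ix$, and note that
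$L(p_ix)^*\zeta\rightarrow L(x)^*\zeta$ weakly. This shows that $\varphi$ may be replaced by its normal
part. Now use Proposition~\ref{prop:cts} with $\psi=0$.
\end{proof}

\section{Two-sided multipliers}

A two-sided multiplier has an adjoint, and so the usual spectral radius argument for extending a
$*$-representation from an ideal is available. For compact $\hat\G$, the boundedness in the next
result is due to Wang \cite[Proposition~2.7]{wang}.

\begin{theorem}\label{thm:quarter}
Let $\G$ be any locally compact quantum group. Every two-sided multiplier $(L_*,R_*)$ of $L^1(\hat\G)$
is $1/4$-represented by some $a\in C^b(\G)$ with $\|a\|^2\leq\|L_*\|\|R_*\|$.
\end{theorem}
\begin{proof}
Let $\pi=\hat\lambda_{1/4}$ and $p(\omega)=\|\pi(\omega)\|$, and define
$L_*'(\omega)=R_*(\omega^\natural)^\natural$. Then $L'_*(\omega)^\natural\sigma=\omega^\natural L_*(\sigma)$,
and so
\begin{equation}\label{eq:adjoint}
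\pi(L'_*(\omega))^*\pi(\sigma)=\pi(\omega)^*\pi(L_*(\sigma))\qquad(\omega,\sigma\in L^1(\hat\G)).
\end{equation}
Let $N=L'_*L_*$. From \eqref{eq:adjoint} and its adjoint, $p(L_*\omega)^2\leq p(\omega)p(N\omega)$ and
$p(N^k\omega)^2\leq p(\omega)p(N^{2k}\omega)$. By induction,
\[ p(N\omega)\leq p(\omega)^{1-2^{-n}}p(N^{2^n}\omega)^{2^{-n}}
\leq\|N\|\,p(\omega)^{1-2^{-n}}\|\omega\|^{2^{-n}}. \]
Letting $n\rightarrow\infty$, we find that $p(L_*\omega)^2\leq\|L_*\|\|R_*\|\,p(\omega)^2$. The same
bound holds for $L_*'$, using $L_*L'_*$. As $\pi$ has dense range, $L_*$ and $L'_*$ induce bounded maps
on $C_0(\G)$, which are mutually adjoint by \eqref{eq:adjoint}. They are therefore left multiplication
by $a$ and $a^*$, for some $a\in C^b(\G)$ of the stated norm. Taking the adjoint of
$a^*\pi(\omega^\natural)=\pi(L'_*(\omega^\natural))$ gives $\pi(\omega)a=\pi(R_*(\omega))$.
\end{proof}

In the Kac case $\hat\lambda_{1/4}=\hat\lambda$, so one might hope to deduce Theorem~\ref{thm:kac}
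from this. The following example rules that out. It also shows that the condition sought in the
closing question of \cite{daws}, for a left multiplier to be part of a two-sided one, is not vacuous.

\begin{proposition}\label{prop:onesided}
There is a discrete quantum group $\G$ of Kac type, and a completely bounded left multiplier of
$L^1(\hat\G)$, which is not the left part of any two-sided multiplier.
\end{proposition}
\begin{proof}
Let $\mathbb Z_n$ act on the free group $\mathbb F_n$ by cyclically permuting the generators
$(g_j)_{j\in\mathbb Z_n}$. The algebra $VN(\mathbb F_n)\otimes\ell^\infty(\mathbb Z_n)$, with the
coproduct
\[ g\otimes\delta_j\mapsto\sum_k(g\otimes\delta_k)\otimes(k\cdot g\otimes\delta_{j-k}), \]
is a compact quantum group whose Haar state is the natural trace. Let $\mu$ be the normal functional
which sends $g\otimes\delta_k$ to $1$ if $g=g_0$, and to $0$ otherwise.

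Then $(\mu\otimes\iota)\hat\Delta(z)=\sum_kg_k\otimes z_0(\,\cdot+k)$, where
$z_0\in\ell^\infty(\mathbb Z_n)$ is the Fourier coefficient of $z$ at $g_0$. By
\cite[Proposition~1.1]{hp}, $\|\sum_kg_k\otimes b_k\|\leq2\sqrt n\max_k\|b_k\|$ for any operators
$b_k$. Thus $\|L_\mu\|_{cb}\leq2\sqrt n$. On the other hand,
$(\iota\otimes\mu)\hat\Delta(g_0\otimes1)=n\,g_0\otimes\delta_0$, and so $\|R_\mu\|\geq n$.

Let $\hat\G_r$ and $\mu_r$ be obtained with $n=16^r$, and let $\hat\G$ be the product. Then
$L_*=\sum_r8^{-r}L_{\mu_r}$ is completely bounded. If $(L_*,R_*)$ were a two-sided multiplier, then by
Section~\ref{sec:compact}, $R_*$ would agree with $8^{-r}R_{\mu_r}$ on $L^1(\hat\G_r)$. This would give
$\|R_*\|\geq2^r$ for every $r$.
\end{proof}

\section{Multipliers which are not represented}

We now build a compact quantum group with an irreducible corepresentation in which the coefficients
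$u_{\xi',\eta}$ of one row are all much smaller, in norm, than the coefficients $u_{\xi,\eta}$ of
another. The multiplier $u_{\xi,\eta}\mapsto u_{\xi',\eta}$ will then have small norm, although its
symbol is a partial isometry.

\subsection{Using a weighted graph}

We obtain the quantum group by changing a fibre functor, as in Bichon, De Rijdt and Vaes \cite{bdv}.
The use of weighted graphs to describe tensor functors follows De Commer and Yamashita \cite{dcy}.

Let $d\geq2$, and take a free unitary quantum group whose fundamental corepresentation $v$ has quantum
dimension $d$. We regard a word $w$ in the letters $v,\overline v$ as a tensor product. The following
results are due to Banica \cite{banica}; for the diagrammatic form, see \cite{yam}.
\begin{itemize}
\item For each letter $t$ there is an intertwiner $\rho_t:1\rightarrow t\overline t$, with
$\rho_t^*\rho_t=d$ and $(\rho_t^*\otimes1)(1\otimes\rho_{\overline t})=1$. The non-crossing diagrams
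built from these and their adjoints form bases of the intertwiner spaces between words. Hence any
solution of the same equations, in any C$^*$-tensor category, defines a $*$-preserving tensor functor.
\item The irreducibles are indexed by the words, say $[w]\subseteq w$, with $[tw]\subseteq t\otimes[w]$.
We have $t\otimes[w]\cong[tw]\oplus[w']$ if $w=\overline tw'$, and $t\otimes[w]=[tw]$ otherwise.
\end{itemize}
Let $d_w$ be the quantum dimension of $[w]$. Then $d_{tw}$ is either $dd_w$ or $dd_w-d_{w'}$, and so
by induction on the length of $w$,
\begin{equation}\label{eq:dims}
d_{tw}\geq(d-1)d_w\geq\tfrac12dd_w.
\end{equation}

Let $I$ be a finite set, and let $m_k,n_k$, for $k\in I$, be positive integers with
\[ \sum_km_k^2=\sum_kn_k^2=d^2. \]
Form a directed graph on the vertices $I\cup\{o\}$ as follows. From $o$ to $k$ there are $m_k$ edges,
each of weight $q_e=m_k/d$. From $k$ to $o$ there are $n_k$ edges, each of weight $q_e=d/n_k$. These
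edges have \emph{type} $v$. For each of them, add a reversed edge $\overline e$, of type $\overline v$
and weight $1/q_e$, and set $\overline{\overline e}=e$. Then, for each vertex and each type, the weights
of the edges of that type which leave that vertex sum to $d$.

Send a word $w$ to the Hilbert space which has the paths of type $w$ as an orthonormal basis, bigraded
by initial and final vertex. Let $\rho_t$ act by inserting $\sum_eq_e^{1/2}e\overline e$ into a path,
where $e$ runs over the edges of type $t$ which leave the vertex at which we insert. The equations
above hold, so we have a tensor functor into bigraded Hilbert spaces.

For $w$ of even length, let $E_w$ be the span of the paths of type $w$ which start at $o$. These also
end at $o$, and so $E_{ww'}=E_w\otimes E_{w'}$. Thus $w\mapsto E_w$ extends to a unitary fibre functor
on the category generated by the even words. By Woronowicz's Tannaka--Krein theorem
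\cite[Theorem~2.3.2]{nt}, there is a compact quantum group $\hat\G$ which has this as its category of
corepresentations, with this as its forgetful functor. So the irreducibles of $\hat\G$ act on subspaces
$H_w\subseteq E_w$, for $w$ even, and have quantum dimensions $d_w$.

For a path $\gamma$, let $q_\gamma$ be the product of its weights, and let $\overline\gamma$ be the
reversed path. Nesting the maps $\rho_t$ gives the standard solutions of the conjugate equations,
namely the invariant vectors $\sum_\gamma q_\gamma^{1/2}\gamma\otimes\overline\gamma$, where $\gamma$
runs over the basis of $E_w$. Hence (see \cite[Section~2.2]{nt}), for paths $\beta,\gamma\in E_w$,
\begin{equation}\label{eq:conj}
Q\gamma=q_\gamma\gamma,\qquad u_{\beta,\gamma}^*=(q_\gamma/q_\beta)^{1/2}\,u_{\overline\beta,\overline\gamma}.
\end{equation}

From now on, $U$ is the corepresentation given by the word $vv$. It is irreducible, has quantum
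dimension $d^2$, and acts on
\[ H=E_{vv}=\bigoplus_{k\in I}\mathbb C^{m_k}\otimes\mathbb C^{n_k}. \]
On the $k$th summand, $Q$ is the scalar $q_k=m_k/n_k$. Let $N=\dim H=\sum_km_kn_k$, and for each $k$
fix a path $\xi_k\in H$ which passes through $k$. We view $\eta\in H$ as a family of $m_l\times n_l$
matrices $\eta_l$, and use their operator norms to define
\[ |\eta|=\max_l\ n_l^{-1/2}\|\eta_l\|. \]

\subsection{Estimating coefficients}

The first estimate is a Haagerup inequality. Its proof follows the pattern of \cite{haagfree}, of
Buchholz's operator-valued version \cite{buch}, and of Vergnioux's version for quantum groups
\cite{verg}. The point of our choice of graph is that the ``middle'' term can dominate the other two.

\begin{lemma}\label{lem:upper}
Let $k\in I$ satisfy $m_k,n_k\leq d^2/N$. Then $\|u_{\xi_k,\eta}\|\leq6m_k^{-1/2}|\eta|$ for all
$\eta\in H$.
\end{lemma}
\begin{proof}
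Write $\|y\|_2=h(y^*y)^{1/2}$. For any finite-dimensional unitary corepresentation $V$ and
$b\in\mc B(H_V)$, let $u(b)=(\iota\otimes\Tr)((1\otimes bQ^{1/2})V)$. Then $u(c)u(b)=u(c\otimes b)$.
If the $T_i$ are isometric intertwiners with $\sum_iT_iT_i^*=1$, then $u(b)=\sum_iu(T_i^*bT_i)$. By
\eqref{eq:schur},
\[ \|u(b)\|_2=d_w^{-1/2}\|b\|_{HS}\qquad(b\in\mc B(H_w)). \]
The GNS space of $h$ is the orthogonal sum of the spaces $\mc H_w=u(\mc B(H_w))$.

Let $x=u_{\xi_k,\eta}=u(c)$, where $c=q_k^{-1/2}\theta_{\eta,\xi_k}$. By the fusion rules, left
multiplication by $x$ splits as $x^++x^0+x^-$, where
\[ x^+:\mc H_w\rightarrow\mc H_{vvw},\qquad x^0:\mc H_{\overline vw'}\rightarrow\mc H_{vw'},\qquad
x^-:\mc H_{\overline v\,\overline vw''}\rightarrow\mc H_{w''}, \]
and $x^0$ and $x^-$ vanish on the remaining summands. Each of the three maps sends distinct summands
to distinct summands, so its norm can be estimated one summand at a time. Fix $b\in\mc B(H_w)$.

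We have $x^+u(b)=u(T^*(c\otimes b)T)$ for an isometry $T$. So by \eqref{eq:dims},
\[ \|x^+u(b)\|_2^2\leq\frac{\|c\|_{HS}^2\|b\|_{HS}^2}{d_{vvw}}
=\frac{d^2d_w}{d_{vvw}}\|x\|_2^2\|u(b)\|_2^2\leq4\|x\|_2^2\|u(b)\|_2^2. \]
Thus $\|x^+\|\leq2\|x\|_2$. The adjoint of $x^-$ is the part of $x^*$ which raises word length, and
$x^*$ is a coefficient of $\overline v\,\overline v$. So the same argument gives $\|x^-\|\leq2\|x^*\|_2$.
Now $\|\eta_l\|_{HS}^2\leq\min(m_l,n_l)\,n_l\,|\eta|^2$, and so by \eqref{eq:schur},
\[ \|x\|_2^2=\frac{n_k}{m_kd^2}\sum_l\|\eta_l\|_{HS}^2\leq\frac{n_kN}{m_kd^2}|\eta|^2,\qquad
\|x^*\|_2^2=\frac1{d^2}\sum_l\frac{m_l}{n_l}\|\eta_l\|_{HS}^2\leq\frac N{d^2}|\eta|^2. \]
By the hypothesis on $k$, both are at most $|\eta|^2/m_k$. Hence $\|x^\pm\|\leq2m_k^{-1/2}|\eta|$.

For $x^0$, let $w=\overline vw'$, and write $p_w$ for the projection of $w$ onto $[w]$. The morphism
$(\rho_v^*\otimes1)(1\otimes p_w)(\rho_v\otimes1)$ is an endomorphism of $[w']$ with categorical trace
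$d_w$, and so it equals $(d_w/d_{w'})p_{w'}$. Therefore the intertwiner
\[ C=p_{vw'}(1\otimes\rho_v^*\otimes1):H\otimes H_w\rightarrow H_{vw'} \]
satisfies $CC^*=d_w/d_{w'}$. Writing $C_\eta$ for the map $\beta\mapsto C(\eta\otimes\beta)$, we get
\[ x^0u(b)=\frac{d_{w'}}{d_w}\,u\big(C(c\otimes b)C^*\big)
=\frac{d_{w'}}{d_w}\,q_k^{-1/2}\,u\big(C_\eta bC_{\xi_k}^*\big). \]
Let $F_l$ be the span of the paths of type $w'$ which start at $l$. Then
$E_w=\bigoplus_l\mathbb C^{n_l}\otimes F_l$ and $E_{vw'}=\bigoplus_l\mathbb C^{m_l}\otimes F_l$. The map
$1\otimes\rho_v^*\otimes1$ sends the path $ef\overline g\gamma$ to $\delta_{f,g}\,q_f^{1/2}e\gamma$. So
$C_\eta$ is a compression of $\bigoplus_l(d/n_l)^{1/2}\eta_l\otimes1$, and
$\|C_\eta\|\leq d^{1/2}|\eta|$. As $q_k^{-1/2}|\xi_k|=m_k^{-1/2}$, we conclude from \eqref{eq:dims} that
\[ \|x^0u(b)\|_2\leq\frac{d\,d_{w'}}{(d_wd_{vw'})^{1/2}}\,m_k^{-1/2}|\eta|\,\|u(b)\|_2
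\leq2m_k^{-1/2}|\eta|\,\|u(b)\|_2. \]
Adding the three estimates completes the proof.
\end{proof}

The second estimate goes the other way, and applies to all of $L^\infty(\hat\G)$. Define a normal map
$P_k:L^\infty(\hat\G)\rightarrow H$ by
\[ (\beta|QP_k(z))=d^2\,h(z\,u_{\xi_k,\beta}^*)\qquad(\beta\in H). \]
By \eqref{eq:schur} we have $P_k(u_{\xi,\eta})=(\xi|\xi_k)\eta$, and $P_k$ vanishes on the coefficients
of the other irreducibles.

\begin{lemma}\label{lem:lower}
For all $k\in I$ and $z\in L^\infty(\hat\G)$, we have $|P_k(z)|\leq m_k^{1/2}\|z\|$.
\end{lemma}
\begin{proof}
Fix $l\in I$. Let $g,g'$ be edges of type $v$ from $o$ to $l$, and let $f_1,\dots,f_{n_l}$ be the edges
of type $v$ from $l$ to $o$. Let $T=1\otimes\rho_v\otimes1:E_{v\overline v}\rightarrow
E_{vv\overline v\,\overline v}$. For paths $ef$ and $e'f'$ in $H$, equation \eqref{eq:conj} shows that
$\sum_ju_{ef,gf_j}u_{e'f',g'f_j}^*$ is a scalar multiple of
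\[ u_{ef\overline{f'}\,\overline{e'},\,T(g\overline{g'})}=u_{T^*(ef\overline{f'}\,\overline{e'}),\,g\overline{g'}}, \]
which is zero unless $f=f'$.

Let $\zeta\in\mathbb C^{m_l}$ be a unit vector, and let $p$ be the projection of $H$ onto
$\zeta\otimes\mathbb C^{n_l}$. We have just shown that the projection $U(1\otimes p)U^*$ is block
diagonal, when paths are grouped by their last edge. So each diagonal block is a projection. Write
$\xi_k=e_1f$, where $e_1,\dots,e_{m_k}$ are the edges of type $v$ from $o$ to $k$. The block belonging
to $f$ is $E=XX^*$, where $X$ is the $m_k\times n_l$ matrix with entries
\[ x_{ij}=u_{e_if,\,\zeta\otimes f_j}. \]
As $E$ is a projection, $EX=X$. The modular group of $h$ multiplies every $x_{ij}$ by the same scalar,
so the entries of $E$ lie in the centraliser of $h$. Therefore
\begin{equation}\label{eq:pair}
h(zx_{1j}^*)=\sum_ih(zx_{ij}^*E_{i1})=\sum_ih(E_{i1}z\,x_{ij}^*).
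\end{equation}

Let $c=q_l/d^2$, and give the columns $(y_i)$ over $L^\infty(\hat\G)$ the pre-Hilbert norm
$(\sum_ih(y_iy_i^*))^{1/2}$. By \eqref{eq:schur}, the columns of $X$ are orthogonal, each with squared
norm $m_kc$. The column $(E_{i1}z)_i$ has squared norm at most
\[ \|z\|^2\sum_ih(E_{i1}E_{1i})=\|z\|^2\sum_ih(E_{1i}E_{i1})=\|z\|^2h(E_{11})=\|z\|^2n_lc. \]
So \eqref{eq:pair} and Bessel's inequality give $\sum_j|h(zx_{1j}^*)|^2\leq m_kn_lc^2\|z\|^2$. As
$h(zx_{1j}^*)=c\,(\zeta\otimes f_j|P_k(z))$, taking the supremum over $\zeta$ shows that
$\|P_k(z)_l\|\leq(m_kn_l)^{1/2}\|z\|$.
\end{proof}

For $k,l\in I$, define $\mu_{k,l}\in L^1(\hat\G)$ by $\mu_{k,l}(z)=(\xi_l|P_k(z))$. By
\eqref{eq:symbol}, $\hat\lambda_s(\mu_{k,l})$ is supported on $U$, where
\begin{equation}\label{eq:mu}
\hat\lambda_s(\mu_{k,l})=(q_k/q_l)^s\,\theta_{\xi_k,\xi_l}.
\end{equation}

\begin{proposition}\label{prop:norms}
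If $m_k,n_k,m_l,n_l\leq d^2/N$, then $\mu=\mu_{k,l}$ satisfies
\[ \|L_\mu\|\leq6(m_k/m_l)^{1/2},\qquad\|R_\mu\|\leq6(n_l/n_k)^{1/2}. \]
\end{proposition}
\begin{proof}
We have $(\mu\otimes\iota)\hat\Delta(z)=u_{\xi_l,P_k(z)}$, because both sides are normal in $z$, and
they agree on coefficients of irreducibles. So the first bound follows from Lemmas~\ref{lem:upper}
and~\ref{lem:lower}. By \eqref{eq:half} and \eqref{eq:mu}, $\mu^\natural=(q_k/q_l)^{1/2}\mu_{l,k}$. As
$\natural$ is an isometric involution,
\[ \|R_\mu\|=\|L_{\mu^\natural}\|\leq6(q_k/q_l)^{1/2}(m_l/m_k)^{1/2}=6(n_l/n_k)^{1/2}. \qedhere \]
\end{proof}

\subsection{Taking a product}

\begin{theorem}\label{thm:counter}
There is a discrete quantum group $\G$, with $L^1(\hat\G)$ separable, such that:
\begin{enumerate}
\item some two-sided multiplier of $L^1(\hat\G)$ is $s$-represented only for $s=1/4$; in particular,
it is not represented;
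\item some left multiplier of $L^1(\hat\G)$, whose adjoint commutes with the scaling group, is not
$s$-represented for any $s\in[0,1/2]$.
\end{enumerate}
For the excluded values of $s$, not even an arbitrary bounded operator $a$ on $L^2(\G)$ satisfies
$\hat\lambda_s(L_*(\omega))=a\hat\lambda_s(\omega)$ for all $\omega$.
\end{theorem}
\begin{proof}
For $r\geq1$, let $m=4^r$. Let $\hat\G_r$ be the quantum group constructed above from the six pairs
\[ (m_k,n_k)=(1,m),\ (m,1),\ (1,1),\ (m,m),\ (1,D),\ (D,1)\qquad(k=1,\dots,6). \]
Then $d^2=3+2m^2+D^2$ and $N=(m+1)^2+2D$. We choose the integer $D$ so large that $m\leq d^2/N$, so
that Proposition~\ref{prop:norms} applies whenever $k,l\leq4$. Notice that $q_1=1/m$, $q_2=m$ and
$q_3=q_4=1$. Set
\[ \sigma_r=m^{1/2}\mu_{1,2}+m^{-1/2}\mu_{2,1},\qquad\nu_r=m^{1/2}\mu_{3,4}. \]
Proposition~\ref{prop:norms} and \eqref{eq:mu} show that
\[ \|L_{\sigma_r}\|,\|R_{\sigma_r}\|\leq12,\quad\|\hat\lambda_s(\sigma_r)\|=2^{r|4s-1|},
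\qquad\|L_{\nu_r}\|\leq6,\quad\|\hat\lambda_s(\nu_r)\|=2^r. \]
As $q_3=q_4$, the functional $\nu_r$ is invariant under the scaling group.

Let $\hat\G$ be the product of the $\hat\G_r$. For (1), take the norm-convergent sums
$L_*=\sum_rr^{-2}L_{\sigma_r}$ and $R_*=\sum_rr^{-2}R_{\sigma_r}$, which form a two-sided multiplier.
Let $\omega_r\in L^1(\hat\G_r)$ be such that $\hat\lambda(\omega_r)$ is the minimal central projection
belonging to the corepresentation $U$ of $\hat\G_r$. Then $\|\hat\lambda_s(\omega_r)\|=1$ and
$L_*(\omega_r)=r^{-2}\sigma_r$. If $a$ is a bounded operator with
$\hat\lambda_s(L_*(\omega))=a\hat\lambda_s(\omega)$ for all $\omega$, it follows that
\[ \|a\|\geq r^{-2}\,2^{r|4s-1|}\qquad(r\geq1), \]
which forces $s=1/4$. For (2), take $L_*=\sum_rr^{-2}L_{\nu_r}$. The same argument now gives
$\|a\|\geq r^{-2}2^r$ for all $r$, whatever the value of $s$.
\end{proof}

Theorems~\ref{thm:quarter} and~\ref{thm:counter} together show that $1/4$ is the only exponent which
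represents all two-sided multipliers of all quantum groups. They also show that the hypotheses of
Theorems~\ref{thm:kac} and~\ref{thm:row} cannot simply be omitted.

One point is left open. In our examples it is the boundedness of the symbol which fails, and not its
continuity. Suppose that $a\in L^\infty(\G)$ satisfies
$a\hat\lambda(L^1(\hat\G))\subseteq\hat\lambda(L^1(\hat\G))$. By the closed graph theorem, $a$ gives a
left multiplier, and we have shown that $a\in C^b(\G)$ if $\G$ is of Kac type, or if the adjoint of
this multiplier is row bounded. Is $a\in C^b(\G)$ without either assumption?

\end{document}
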